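\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Fbar}{\overline{\F}_2}
\let\le\leqslant
\let\ge\geqslant
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Periodic critical points via lifts of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Olechnowicz's theorem that maps with a periodic critical point, and post-critically dynamically improper maps, are Zariski dense among the degree-$d$ endomorphisms of $\P^n$.
The proof lifts periodic points of the Frobenius map from characteristic~$2$.
In dimension~$1$ it also recovers DeMarco's theorem on the density of post-critically finite maps.
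\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n \ge 1$ and $d \ge 2$ and an algebraically closed field $k$ of characteristic~$0$.
The degree-$d$ endomorphisms of $\P^n$ over $k$ form an irreducible variety $\End^n_d$.
For $f \in \End^n_d$, let $J_f$ be the Jacobian determinant of a homogeneous lift, and let $C_f = V(J_f)$ be the critical locus.

Following Olechnowicz \cite{Ole}, call a hypersurface $H$ \emph{improper} under $f$ if each irreducible component $Z$ of $H$ has $n+1$ images $f^{i_0}(Z), \ldots, f^{i_n}(Z)$, with $0 \le i_0 < \dots < i_n$, that share a point.
The map $f$ is \emph{post-critically dynamically improper} if $C_f$ is improper under $f^r$ for every $r \ge 1$.
For $n = 1$ this says that $f$ is post-critically finite.
The purpose of this note is to give a simpler proof of the following result.

\begin{mainthm}
For all $n \ge 1$ and $d \ge 2$, each of the following sets is Zariski dense in $\End^n_d$:
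\begin{enumerate}
\item[(a)] the maps with a periodic critical point;
\item[(b)] the post-critically dynamically improper maps.
\end{enumerate}
\end{mainthm}

This is the Main Theorem of \cite{Ole}, where (a) answers a question of Ingram and (b) is stated with the restriction $d \ge 3$ for $n \ge 4$.
Olechnowicz and Weinreich \cite{OW} have since removed the restriction.
The proof of (a) in \cite{Ole} first shows that the maps with a critical point of period dividing $s$ form a hypersurface, by studying the spaces of marked periodic points and marked critical points.
It then tells infinitely many of these hypersurfaces apart, using the critical loci of symmetric powers of bicritical maps.
Part (b) draws on two further theorems.
For $n = 1$ it is DeMarco's theorem on the density of post-critically finite maps \cite{DeM16,DeM18}, which comes from complex bifurcation theory.
For $n \ge 2$ it needs the irreducibility of the general critical locus \cite{IRS,OW}.

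Our proof constructs the maps directly.
Over $\overline{\Q}_2$, every map can be written in affine coordinates as
\[
 z \longmapsto \Bigl( \frac{z_1^2 + 2g_1}{1 + 2g_0}, \ldots, \frac{z_n^2 + 2g_n}{1 + 2g_0} \Bigr).
\]
When the polynomials $g_i$ have integral coefficients, this reduces to the Frobenius map, under which \emph{every} point of $\Fbar^n$ is periodic.
Meanwhile the derivative, divided by $2$, still depends on $g$ after reduction.
So for a general residue class of $g$ the problem has a solution modulo $2$ for free, and we only have to lift it.

The proof of (a) is \S\ref{sec:frob}, together with the change of field at the end of \S\ref{sec:red}.
It treats all $n$ and $d$ at once.
Sections \ref{sec:pf} and \ref{sec:smooth} prove the two theorems that \cite{Ole} quotes for (b), so that we rely only on textbook algebra and algebraic geometry.

The idea of studying critical orbit relations at a prime where the map becomes Frobenius goes back to Gleason and Adler for quadratic polynomials.
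Silverman \cite{Sil} used it for cubic polynomials and Epstein \cite{Eps} for polynomials of prime power degree, in both cases to prove transversality.
Obtaining Zariski density by lifting periodic points from a finite field is an idea of Fakhruddin \cite[Theorem 5.1]{Fak}; see also Xie \cite{Xie} for periodic points of lifts of Frobenius.
Our contribution is to apply these ideas in the parameter space and to let the degree drop on reduction, so that the prime $2$ serves for every $d$.
The argument of \S\ref{sec:smooth} is not new: it is the one that Ingram--Ramadas--Silverman \cite[Theorem 14]{IRS}, following Starr, use for $d \ge 3$.

\section{Main Theorem: Reductions} \label{sec:red}

We shall prove three statements.

\begin{thm} \label{thm:one}
For $n \ge 1$ and $d \ge 2$, the maps with a periodic critical point are Zariski dense in $\End^n_d$.
\end{thm}

\begin{thm}[{DeMarco \cite[Theorem A]{DeM18}}] \label{thm:all}
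For $d \ge 2$, the maps all of whose critical points are periodic are Zariski dense in $\End^1_d$.
\end{thm}

\begin{lem}[\cite{IRS,OW}] \label{lem:irr}
For $n, d \ge 2$, the hypersurface $C_f$ is irreducible for all $f$ in some non-empty open subset of $\End^n_d$.
\end{lem}

\begin{proof}[Proof of the Main Theorem]
Part (a) is Theorem \ref{thm:one}.
For (b), consider the maps $f$ such that every irreducible component of $C_f$ contains a periodic point.
They are dense, by Theorem \ref{thm:all} if $n = 1$, and by Theorem \ref{thm:one} and Lemma \ref{lem:irr} if $n \ge 2$.
They are also post-critically dynamically improper: if $P \in Z$ and $f^s(P) = P$ with $s \ge 1$, then $P$ lies in $(f^r)^{is}(Z)$ for all $r \ge 1$ and $i = 0, \ldots, n$.
\end{proof}

The sets in Theorems \ref{thm:one} and \ref{thm:all} are unions of sets of the form
\[
 \{f : \text{some (respectively, every) point of $C_f$ is fixed by $f^s$}\},
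\]
which are constructible and defined over $\Q$ by Chevalley's theorem.
The $\overline{\Q}$-points of such a set are dense in its $k$-points.
Hence the truth of either theorem is independent of $k$, and we may prove both for $k = \overline{\Q}_2$.

\section{Lifts of Frobenius} \label{sec:frob}

Let $\OO$ be the ring of integers of $k = \overline{\Q}_2$ and $\m$ its maximal ideal, so that $\OO/\m = \Fbar$.
A rational function in $r$ variables is \emph{integral at} $\eta \in \Fbar^r$ if it is a quotient of polynomials over $\OO$ whose denominator has reduction nonzero at $\eta$.
Such a function has a reduction that is regular at $\eta$, and reduction is compatible with evaluation and composition.
We use the standard fact that isolated solutions lift.

\begin{lem} \label{lem:lift}
Let $F_1, \ldots, F_r$ be rational functions of $y_1, \ldots, y_r$ that are integral at $\eta$.
If $\eta$ is an isolated common zero of their reductions, then they have a common zero in $\OO^r$ that reduces to $\eta$.
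\end{lem}

\begin{proof}
After translating and clearing denominators, we may assume that $\eta = 0$ and $F_i \in \Lambda[y]$, where $\Lambda$ is the ring of integers of a finite extension of $\Q_2$.
Let $\pi$ be a uniformizer of $\Lambda$ and put $S = \Lambda[[y]]/(F_1, \ldots, F_r)$.
By hypothesis $S/\pi S$ has finite length.
Since $\Lambda$ is complete and $S$ is $\pi$-adically separated, $S$ is a finite $\Lambda$-module \cite[Theorem 8.4]{Mat}.
By Krull's height theorem $\dim S \ge (r+1) - r = 1$, so $\pi$ is not nilpotent in $S$.
Thus $S[1/\pi]$ is a nonzero finite algebra over the field $\Lambda[1/\pi]$, and it admits a $\Lambda$-algebra homomorphism to $k$.
The image of $S$ lies in $\OO$, being integral over $\Lambda$.
The images of the $y_i$ lie in $\m$, because each $y_i$ is nilpotent in $S/\pi S$.
They form the required zero.
\end{proof}

Setting $x_0 = 1$, we identify homogeneous lifts of endomorphisms with points of the space $E$ of tuples $f = (f_0, \ldots, f_n)$ of polynomials of degree at most $d$ in $z = (z_1, \ldots, z_n)$.
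In this chart the map is $\phi = (f_1/f_0, \ldots, f_n/f_0)$, and Euler's identity gives $J_f(1,z) = d f_0^{n+1} \det D\phi$.
So where $f_0 \ne 0$, the critical points are the zeros of $\det D\phi$.

To prove that a set of maps is dense, we take a nonzero polynomial $R$ on $E$ and find a member $f$ of the set with $R(f) \ne 0$.
We always assume that $R$ is a multiple of the Macaulay resultant, so that $R(f) \ne 0$ forces $f$ to define a morphism of degree $d$.

Finally, the \emph{normalized reduction} of a nonzero polynomial over $k$ is obtained by dividing it by a coefficient of largest absolute value and reducing modulo $\m$.
The result is a nonzero polynomial over $\Fbar$.
If it does not vanish at $\eta$, then the original polynomial does not vanish at any integral point reducing to $\eta$.

\begin{proof}[Proof of Theorem \ref{thm:one}]
For $g \in E$ put
\[
 f_g = (1 + 2g_0,\ z_1^2 + 2g_1,\ \ldots,\ z_n^2 + 2g_n) \in E,
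\]
and let $\phi_g$ be the corresponding map of the affine chart.
As $g \mapsto f_g$ is an affine automorphism of $E$, the polynomial $g \mapsto R(f_g)$ is nonzero.
Let $\rho$ be its normalized reduction.

The $(i,j)$ entry of $\frac12 D\phi_g$ is
\[
 \frac{\delta_{ij} z_i + \partial_j g_i}{1 + 2g_0} - \frac{(z_i^2 + 2g_i)\,\partial_j g_0}{(1 + 2g_0)^2}.
\]
Hence $\phi_g$ and $\frac12 D\phi_g$, as functions of $(g,z)$, are integral everywhere, with reductions
\[
 (z_1^2, \ldots, z_n^2) \qquad\text{and}\qquad M_g(z) = \bigl(\delta_{ij} z_i + \partial_j g_i - z_i^2\, \partial_j g_0\bigr)_{1 \le i,j \le n}.
\]
The coefficient of $z_1 \cdots z_n$ in $\det M_g(z)$ is a polynomial in $g$ that equals $1$ at $g = 0$.
We can therefore choose $\gamma \in E(\Fbar)$ at which neither this coefficient nor $\rho$ vanishes.
Then $\det M_\gamma(z)$ is nonconstant, so it has a zero $\zeta$, and $\zeta \in \F_{2^s}^n$ for some $s \ge 1$.

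Lift $\gamma$ to $g \in E(\OO)$, put $g_t = g + (0, tz_1, \ldots, tz_n)$, and consider the $n+1$ equations
\[
 \phi_{g_t}^s(z) = z, \qquad \det\bigl(\tfrac12 D\phi_{g_t}(z)\bigr) = 0
\]
in the $n+1$ unknowns $(z,t)$.
They reduce to
\[
 z_i^{2^s} = z_i \quad (1 \le i \le n), \qquad \det\bigl(M_\gamma(z) + tI\bigr) = 0.
\]
The reduced system has finitely many solutions, because its last equation is monic in $t$, and $(\zeta, 0)$ is one of them.
By Lemma \ref{lem:lift}, the original system has a solution with $z \in \OO^n$ and $t \in \m$.
Since $g_t$ reduces to $\gamma$, we have $R(f_{g_t}) \ne 0$.
Thus $f_{g_t}$ is a degree-$d$ endomorphism outside the zero set of $R$, and $z$ is a periodic critical point of it.
\end{proof}

\section{Partial fractions} \label{sec:pf}

In dimension $1$ the same method makes all $2d-2$ critical points periodic at once.
We only have to spread out the poles, so that every critical point stays visible after reduction.

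\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $\lambda = (A, B, a, b)$, where $A$ and $B$ are polynomials in $z$ of degree at most $2$ and $a, b$ are $(d-2)$-tuples.
Put $Q = \prod_j (z - a_j)$ and
\[
 \phi_\lambda(z) = \frac{z^2 + 2A(z) + 2\sum_j b_j/(z - a_j)}{1 + 2B(z)}.
\]
Multiplying the denominator and numerator by $Q$ gives a pair $f_\lambda \in E$ that depends polynomially on $\lambda$.
Every pair $(f_0, f_1) \in E$ in which $f_0$ has $d$ distinct roots arises in this way: take for $Q$ a monic factor of $f_0$ of degree $d-2$, and expand $f_1/Q$ in partial fractions.
So the polynomial $\lambda \mapsto R(f_\lambda)$ is nonzero.
Let $\rho$ be its normalized reduction.

As functions of $(\lambda, z)$, both $\phi_\lambda$ and $\frac12 \phi_\lambda'$ are integral wherever $Q(z) \ne 0$.
Their reductions are $z^2$ and
\[
 w(z) = \beta z^2 + z + \alpha + \sum_j \frac{b_j}{(z - a_j)^2},
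\]
where $\alpha$ and $\beta$ are the coefficients of $z$ in $A$ and $B$.
Note that $w' = 1$, since the characteristic is $2$.
Call a parameter over $\Fbar$ \emph{good} if the $a_j$ are distinct and $\beta \prod_j b_j \ne 0$.
For a good parameter, $w$ has double poles at $\infty$ and at the $a_j$, and no other poles.
It therefore has $2d-2$ zeros, which are distinct because $w' = 1$.

We now choose a good parameter $\lambda_0$ over $\Fbar$.
First choose distinct $a_j$ such that $\rho$ does not vanish identically in the remaining variables.
The set $T = \{a_j^{2^i} : i \ge 0,\ 1 \le j \le d-2\}$ is finite.
Next choose $A, B, b$ such that $\rho \ne 0$, $\beta \prod_j b_j \ne 0$, and $w$ has no zero in $T$.
This is possible because these are finitely many non-empty open conditions: at a point of $T$ other than the poles $a_j$, the value of $w$ is monic and linear in $\alpha$.
Let $\zeta_1, \ldots, \zeta_{2d-2} \in \F_{2^s}$ be the zeros of $w$.
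Squaring permutes both $T$ and its complement, so the orbits of the $\zeta_i$ avoid the $a_j$.

Fix lifts to $\OO$ of the four coefficients of $A$ and $B$ other than $\alpha$ and $\beta$, and consider the $4d-4$ equations
\[
 \phi_\lambda^s(c_i) = c_i, \qquad \tfrac12 \phi_\lambda'(c_i) = 0 \qquad (1 \le i \le 2d-2)
\]
in the $4d-4$ unknowns $\alpha, \beta, a_j, b_j, c_i$.
They are integral at $(\lambda_0, \zeta)$, and they reduce to $c_i^{2^s} = c_i$ and $w(c_i) = 0$.

We claim that $(\lambda_0, \zeta)$ is an isolated solution of the reduced system.
Any solution in a suitable Zariski neighbourhood has a good parameter and $c_i = \zeta_i$ for all $i$.
So $w = \beta \Pi/Q^2$, where $\Pi = \prod_i (z - \zeta_i)$.
Squares have derivative zero, whence $1 = w' = \beta \Pi'/Q^2$, and therefore
\[
 w = \Pi/\Pi'.
\]
This determines $\alpha$, $\beta$ and, up to order, the pairs $(a_j, b_j)$, which proves the claim.

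By Lemma \ref{lem:lift} the solution lifts to a solution $(\lambda, c)$ over $\OO$.
Since $\rho(\lambda_0) \ne 0$, we have $R(f_\lambda) \ne 0$, and in particular $f_\lambda$ has degree $d$.
The $c_i$ are periodic critical points of $f_\lambda$, and they are distinct because their reductions are.
There are $2d-2$ of them, so $f_\lambda$ has no other critical points.
\end{proof}

\begin{eg}
Take $d = 2$, $A = \alpha z$ and $B = \beta z$.
For $\alpha = \beta = 1$ in $\F_2$, the zeros of $w = z^2 + z + 1$ form a $2$-cycle of Frobenius.
The lift $\alpha = \beta = -1$ gives the map $(z^2 - 2z)/(1 - 2z)$, which interchanges its two critical points, the roots of $z^2 - z + 1$.
\end{eg}

\section{Generic smoothness} \label{sec:smooth}

In this section $k$ is again any algebraically closed field of characteristic $0$, and we regard elements of $E$ as tuples of forms in $x_0, \ldots, x_n$.

\begin{proof}[Proof of Lemma \ref{lem:irr}]
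For each $x \ne 0$, the linear map $f \mapsto Df(x)$ sends $E$ onto the space of square matrices of size $n+1$.
To see this, change coordinates so that $x = (1, 0, \ldots, 0)$ and use the monomials $x_0^{d-1} x_j$.
Now the determinant has nonzero differential at each matrix of corank $1$, and the matrices of corank at least $2$ have codimension $4$.
Hence the subscheme of $E \times \P^n$ defined by $J_f(x) = 0$ is smooth outside a closed set $\Sigma$ of codimension $4$ in $E \times \P^n$.

For general $f$, the fibre $\Sigma_f$ has dimension at most $n - 4$, and is empty if $n < 4$.
In characteristic $0$, a morphism from a smooth variety is smooth over a dense open subset of the target \cite[III, Corollary 10.7]{Har}.
So for general $f$ the scheme $J_f = 0$ is a hypersurface that is smooth outside $\Sigma_f$.
If $J_f = GH$ with $G$ and $H$ nonconstant, then this scheme is singular along $V(G,H)$, which is non-empty of dimension at least $n - 2$.
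That is impossible, so $J_f$ is irreducible.
\end{proof}

\end{document}
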